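\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Ramsey Multiplicity of Cycles of Different Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Behague, Morrison and Noel asked for which $p$ the pair $(C_4,C_5)$ is
$(p,1-p)$-common. They settled the cases $p=1/3$, $p=1/2$ and $p>0.518$.
We show that the pair is common precisely when $p^4+4p^3\le 5/8$, and we solve
the problem for every tuple of cycles, in any number of colours. We also
determine, for all $k$ and $l$, the minimum of the density of red $k$-cycles
plus the density of blue $l$-cycles in a large 2-coloured clique. When the
lengths differ and the shorter one is odd, we find all extremal colourings of
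large order.
\end{abstract}

\section{Introduction}

We begin with the basic notions. A \emph{kernel} is a bounded symmetric
measurable function $X:[0,1]^2\to\mathbb R$, and a \emph{graphon} is a kernel with
values in $[0,1]$. The \emph{density of the $k$-cycle $C_k$ in $X$} is
\[
 t_k(X)=\int_{[0,1]^k}X(x_1,x_2)X(x_2,x_3)\cdots X(x_k,x_1)\dd x_1\cdots\dd x_k .
\]
We view a graphon $W$ as the limit of red/blue edge colourings of large cliques,
with $W$ red and $1-W$ blue (see~\cite{lovasz}). The constant graphon $p$
corresponds to the random colouring. The \emph{Tur\'an graphon} $T$ equals $1$ if its
two arguments lie in the same half of $[0,1]$ and equals $0$ otherwise. Thus it
consists of two equal red cliques, with all pairs between them blue.

For $k,l\ge3$ and a weight $w>0$, we study the extremal function
\[
 m_w(k,l)=\inf\{\,t_k(W)+w\,t_l(1-W) : W\text{ is a graphon}\,\}.
\]
The constant graphon $p\in(0,1)$ is the best constant for exactly one weight, namely
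\[
 w(p)=\frac{k\,p^{k-1}}{l\,(1-p)^{l-1}}.
\]
The pair $(C_k,C_l)$ is called \emph{$(p,1-p)$-common} if this constant attains
$m_{w(p)}(k,l)$. Let $\pi(C_k,C_l)$ be the set of all such $p$. More generally,
for $r\ge2$ and positive $p_1,\dots,p_r$ with sum $1$, the tuple
$(C_{k_1},\dots,C_{k_r})$ is \emph{$(p_1,\dots,p_r)$-common} if
\begin{equation}\label{eq:common}
 \sum_{i=1}^r\frac{t_{k_i}(W_i)}{k_i\,p_i^{k_i-1}}\ \ge\ \sum_{i=1}^r\frac{p_i}{k_i}
\end{equation}
for all graphons $W_1,\dots,W_r$ with sum $1$.

The equality $m_1(k,k)=2^{1-k}$ goes back to Goodman~\cite{goodman} for $k=3$ and
to Sidorenko~\cite{sidorenko} for all odd $k$. Kim and Lee~\cite{kimlee} refined it
by taking the edge density into account. The off-diagonal problem is more recent.
Parczyk, Pokutta, Spiegel and Szab\'o~\cite{ppss} considered it for two cliques
with $w=1$, while Moss and Noel~\cite{mossnoel} introduced a version in which the
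weights are balanced.

Common pairs were defined, for arbitrary graphs, by Behague, Morrison and
Noel~\cite{bmn}. Their results give $\pi(C_k,C_l)$ when both lengths are even and
when the smaller length is odd. This leaves an even cycle against a longer odd
cycle. Here they showed by flag algebras that $1/3$ and $1/2$ belong to
$\pi(C_4,C_5)$, showed by a construction that no $p>0.518$ does, and posed the
problem of determining $\pi(C_4,C_5)$. We solve this problem, together with its
analogue for all lengths and any number of colours. No computer calculations are
needed.

Call $(k,l)$ \emph{admissible} if $l\ge3$ is odd and either $k>l$, or $k$ is even and
$4\le k<l$. Up to swapping the colours, this covers all pairs of distinct lengths that are
not both even. If $k<l$, let $p_0=p_0(k,l)$ be the unique positive root of
\begin{equation}\label{eq:p0}
 (l-k)\,p^k+k\,p^{k-1}=l\,2^{1-k}.
\end{equation}
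Comparing the two sides at $p=1/2$ and at $p=1$ shows that $1/2<p_0<1$. Put
\[
 w^*=\begin{cases} w(p_0), & \text{if } k<l,\\
 w(1/2)=k\,2^{l-k}/l, & \text{if } k>l.\end{cases}
\]

Our results are collected in four theorems.

\begin{theorem}[Asymptotic Result]\label{th:asympt}
Let $(k,l)$ be admissible. Then $m_w(k,l)=2^{1-k}$ if and only if $w\ge w^*$.
If $k<l$, then we also have
\[
 m_w(k,l)=\min_{0\le p\le1}\big(p^k+w(1-p)^l\big)\quad\text{for all } w\le w^*,
 \qquad\text{and}\qquad \pi(C_k,C_l)=(0,p_0].
\]
In particular, $\pi(C_4,C_5)=(0,p_0]$, where $p_0=0.5172\ldots$ is the positive root of
$p^4+4p^3=5/8$.
\end{theorem}

The upper bounds come from the constant graphons and from $T$, which satisfies
$t_k(T)=2^{1-k}$ and $t_l(1-T)=0$. Thus, when $k<l$, one of these two constructions is
optimal for every weight.

Note that $w^*<1$ if $k>l$, and $w^*>1$ if $k<l$. Two even cycles, and two cycles of equal
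length, are covered by the earlier results. Hence the unweighted problem is now solved for all
pairs of cycles: if $3\le l\le k$, then
\[
 m_1(k,l)=\begin{cases}2^{1-k}, & \text{if $l$ is odd},\\
 \min_{0\le p\le1}\big(p^k+(1-p)^l\big), & \text{if $l$ is even}.\end{cases}
\]

\begin{theorem}[Common Tuples]\label{th:tuples}
Let $r\ge2$ and $3\le k_1\le\dots\le k_r$. The tuple $(C_{k_1},\dots,C_{k_r})$ is
$(p_1,\dots,p_r)$-common if and only if one of the following holds.
\begin{enumerate}
\item All $k_i$ are even.
\item We have $r=2$, $k_1=k_2$ is odd, and $p_1=p_2=1/2$.
\item The only odd length is $k_r$, and $2F(1/2)\ge\sum_{i=1}^r p_i/k_i$, where
\begin{equation}\label{eq:F}
 F(x)=\min\Big\{\sum_{i=1}^{r-1}\frac{x_i^{k_i}}{k_i\,p_i^{k_i-1}} :
 x_1,\dots,x_{r-1}\in\mathbb R,\ x_1+\dots+x_{r-1}=x\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

The new content lies mainly in the third case. For example, if $k_1=\dots=k_{r-1}=k$ is even and $k_r=l$ is odd, then the
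inequality there says that $1-p_r\le p_0(k,l)$.

Next, we turn to finite colourings, which we identify with their red graphs. For a
graph $G$ of order $n$, let $\gamma_k(G)$ be the proportion of the $k$-cycles of $K_n$ that
lie in $G$, and let
\[
 \Phi_w(G)=\gamma_k(G)+w\,\gamma_l(\overline G).
\]
Let $H_n$ be the disjoint union of two cliques of orders $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$.

\begin{theorem}[Stability Property]\label{th:stab}
Let $(k,l)$ be admissible and $w>w^*$. For each $\e>0$ there is $\delta>0$ such that
any graph $G$ of order $n\ge1/\delta$ with $\Phi_w(G)\le2^{1-k}+\delta$ can be turned into a
copy of $H_n$ by changing at most $\e n^2$ pairs.
\end{theorem}

\begin{theorem}[Exact Result]\label{th:exact}
Let $(k,l)$ be admissible, let $w>w^*$, and let $n$ be sufficiently large. A graph of order
$n$ minimises $\Phi_w$ if and only if it is a copy of $H_n$ with at most one edge added.
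\end{theorem}

When $k>l$, the last two theorems apply to the unweighted problem $w=1$. Other exact
results in which Tur\'an colourings are extremal were obtained by Fox and
Wigderson~\cite{foxwigderson} and by Hyde, Lee and Noel~\cite{hln}, for graphs with many
pendant edges.

Eigenvalues have been used for cycles in this context before, notably
in~\cite{kimlee}. Our starting point is that the red kernel and the negative of the blue
kernel differ by an operator of rank one, so their eigenvalues interlace. This deals with
irregular colourings at no loss. One further ingredient, an inequality between signed cycles of different
lengths (Lemma~\ref{lm:signed}), is needed when $k>l$.

\section{Notation}\label{notation}

We write $d(X)=\int X$ for the \emph{edge density} of a kernel $X$. Let $\sigma=2T-1$.
The kernels $1$ and $\sigma$ are orthogonal projections of rank one with $1\cdot\sigma=0$ as operators.
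Hence, for all real $a$ and $b$,
\begin{equation}\label{eq:twoblock}
 t_k(a+b\sigma)=a^k+b^k.
\end{equation}

A \emph{step kernel} is a kernel that is constant on each cell of the $n\times n$ grid, for some $n$.
We identify it with the matrix of its values divided by $n$. The constant $1$ then becomes
a projection $J$ of rank one, and
\[
 t_k(X)=\tr X^k,\qquad d(X)=\tr XJ,\qquad \int X^2=\tr X^2,
\]
where the last integral is that of the pointwise square.
In particular, if $|X|\le1$ pointwise, then the squares of the eigenvalues of $X$ sum to at most $1$.
For a real function $g$, we let $\tr g(X)$ be the sum of the values of $g$ at the eigenvalues of $X$.

Averaging a kernel over the cells of a fine grid preserves linear relations and pointwise
bounds, and changes the kernel arbitrarily little in $L^1$. So it suffices to prove our
inequalities between densities for step kernels, and we do so without further comment.

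\section{Proofs of Theorems~\ref{th:asympt} and~\ref{th:tuples}}

\subsection{Adding the Constant Kernel}

The first lemma is the finite-dimensional, rank-one case of Krein's trace
formula~\cite{krein}.

\begin{lemma}\label{lm:shift}
Let $A$ be a real symmetric $n\times n$ matrix with least eigenvalue $a$. There is a set
$S\subseteq[a,\infty)$ of Lebesgue measure $1$ such that
\[
 \tr g(A+J)-\tr g(A)=\int_S g'(x)\dd x
\]
for every continuously differentiable $g$. Moreover, $\int_Sx\dd x=\frac12+\tr AJ$.
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$ be the eigenvalues of $A$ and of $A+J$.
Since $J$ is positive semi-definite of rank one, we have
$b_1\ge a_1\ge b_2\ge\dots\ge b_n\ge a_n$ (see \cite[Section~4.3]{hornjohnson}).
Take $S=\bigcup_i[a_i,b_i]$. The displayed formula is immediate. The choices $g(x)=x$ and
$g(x)=x^2/2$ give the measure of $S$ and the last assertion.
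\end{proof}

We deduce a version of Bernoulli's inequality for cycle densities.

\begin{lemma}\label{lm:bernoulli}
Let $X$ be a kernel with $|X|\le1$, and let $d=d(X)$. For every $k\ge3$ and every odd $l\ge3$,
\begin{align}
 t_k(1+X)&\ge t_k(X)+1+kd,\label{eq:B1}\\
 t_l(1+X)&\ge t_l(X)+(1+d)^l-d^l.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
Let $S\subseteq[-1,\infty)$ be given by Lemma~\ref{lm:shift} for $A=X$. The function
$x^{k-1}-x$ is non-positive on $[0,1]$ and non-negative elsewhere on $[-1,\infty)$. Hence
\[
 \frac{t_k(1+X)-t_k(X)}k=\int_Sx^{k-1}\dd x
 \ge\int_Sx\dd x+\int_0^1(x^{k-1}-x)\dd x=d+\frac1k,
\]
which is~\eqref{eq:B1}.

Let $I=[d,1+d]$, and let $u$ be the affine function that agrees with $x^{l-1}$ at the two ends
of $I$. By convexity, $x^{l-1}-u(x)$ is non-positive on $I$ and non-negative outside $I$. So its
integral over $S$ is at least its integral over $I$. Also, $\int_Su=\int_Iu$, because $S$ and
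$I$ have the same measure and the same mean. Thus $\int_Sx^{l-1}\dd x\ge\int_Ix^{l-1}\dd x$,
which is~\eqref{eq:B2}.
\end{proof}

Adding the inequalities~\eqref{eq:B2} for $X=2W-1$ and for $-X$ gives
\begin{equation}\label{eq:kimlee}
 t_l(W)+t_l(1-W)\ge d(W)^l+(1-d(W))^l\ge2^{1-l}.
\end{equation}
This is the theorem of Kim and Lee~\cite{kimlee} for odd cycles and graphons.

\subsection{Case of a Long Odd Cycle}\label{long}

Let $k_1,\dots,k_{r-1}$ be even, and let $l=k_r$ be odd and larger than all of them. Put
$q=p_r$, and let $F$ be as in~\eqref{eq:F}.

The function $F$ is even and convex, with $F(0)=0$. For $x\ge0$, the minimum in~\eqref{eq:F} is
attained at $x_i=p_is^{1/(k_i-1)}$, where $s\ge0$ is determined by
$x=\sum_{i<r}p_is^{1/(k_i-1)}$. Moreover, $F'(x)=s$. Taking $s=1$, we get
\begin{equation}\label{eq:Fq}
 F(1-q)=\sum_{i<r}\frac{p_i}{k_i},\qquad F'(1-q)=1.
\end{equation}
Since each $k_i$ with $i<r$ is less than $l$, the ratio
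\[
 \frac{F'(x)}{x^{l-1}}=\Big(\sum_{i<r}p_i\,s^{\frac1{k_i-1}-\frac1{l-1}}\Big)^{1-l}
\]
decreases for $x>0$. Therefore the function $z\mapsto F(z^{1/l})$ is concave and increasing on
$[0,\infty)$. As it vanishes at $0$, it is also subadditive.

\begin{lemma}\label{lm:long}
Under these assumptions, the minimum of the left-hand side of~\eqref{eq:common} is
\[
 \min\Big\{\sum_{i=1}^r\frac{p_i}{k_i},\ 2F(1/2)\Big\}.
\]
\end{lemma}

\begin{proof}
The first value is attained by $W_i=p_i$. For the second, let $x_1,\dots,x_{r-1}\ge0$ attain
$F(1/2)$, and take $W_i=2x_iT$ for $i<r$ and $W_r=1-T$.

For the lower bound, let $W_1,\dots,W_r$ be step graphons with sum $1$, and write $U=W_r$. Let
$\lambda=\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $U$, so that $0\le\lambda\le1$. Let
$v_1,\dots,v_n$ be an orthonormal eigenbasis of $J-U=\sum_{i<r}W_i$. For $i<r$, the exponent
$k_i$ is even, so Jensen's inequality gives
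$\tr W_i^{k_i}\ge\sum_j\langle v_j,W_iv_j\rangle^{k_i}$. By the definition of $F$,
\[
 \sum_{i<r}\frac{t_{k_i}(W_i)}{k_i\,p_i^{k_i-1}}\ge\tr F(J-U).
\]
Apply Lemma~\ref{lm:shift} to $A=-U$. The set $S$ lies in $[-\lambda,\infty)$ and has measure $1$,
while $F'$ is increasing. Hence $\int_SF'\ge F(1-\lambda)-F(-\lambda)$. As $F$ is even, we obtain
\begin{equation}\label{eq:key}
 \sum_{i<r}\frac{t_{k_i}(W_i)}{k_i\,p_i^{k_i-1}}\ge F(1-\lambda)+\sum_{j\ge2}F(\lambda_j).
\end{equation}

Let $z=\max\{0,\lambda^l-t_l(U)\}$. Since $t_l(U)\ge0$, we have $0\le z\le\lambda^l$. Also,
$\sum_{j\ge2}|\lambda_j|^l\ge z$, so subadditivity gives
\begin{equation}\label{eq:sub}
 \sum_{j\ge2}F(\lambda_j)\ge F(z^{1/l}).
\end{equation}
Thus the left-hand side of~\eqref{eq:common} is at least
\[
 F(1-\lambda)+F(z^{1/l})+\frac{\lambda^l-z}{l\,q^{l-1}}.
\]
This expression is concave in $z$, so it is enough to consider $z=0$ and $z=\lambda^l$. For $z=0$
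it is a convex function of $\lambda\in[0,1]$. By~\eqref{eq:Fq}, its minimum is at $\lambda=q$ and equals
$\sum_{i\le r}p_i/k_i$. For $z=\lambda^l$ it equals $F(1-\lambda)+F(\lambda)\ge2F(1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asympt} for $k<l$]
The map $p\mapsto w(p)$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. Apply
Lemma~\ref{lm:long} with $r=2$ and $p_1=p$, so that $F(x)=x^k/(kp^{k-1})$. After multiplying by
$kp^{k-1}$, it states that
\[
 m_{w(p)}(k,l)=\min\big\{p^k+w(p)(1-p)^l,\ 2^{1-k}\big\}.
\]
The first term is the value of the best constant graphon. It equals
$((l-k)p^k+kp^{k-1})/l$, which is strictly increasing in $p$ and is equal to $2^{1-k}$ at $p=p_0$.
All assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tuples}]
If $k_i$ is even, then
$t_{k_i}(W_i)\ge d(W_i)^{k_i}\ge p_i^{k_i}+k_ip_i^{k_i-1}(d(W_i)-p_i)$. This
implies~\eqref{eq:common} in the first case. The second case follows from~\eqref{eq:kimlee}. If $k_r$ is
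the only odd length, then Lemma~\ref{lm:long} shows that the tuple is common exactly when the
inequality in the third case holds.

It remains to exclude all other tuples. We use small perturbations of the constant colouring, as
in~\cite{bmn,knnvw}. Suppose that the tuple is common. Taking $W_i=p_i+\e_i\sigma$ and
using~\eqref{eq:twoblock}, we see that
\begin{equation}\label{eq:local}
 \sum_{i=1}^r\frac{\e_i^{k_i}}{k_i\,p_i^{k_i-1}}\ge0
\end{equation}
for all sufficiently small $\e_1,\dots,\e_r$ with sum $0$. Let $k_j$ be odd and $i\ne j$. Take
$\e_i=\e$ and $\e_j=-\e$, with the other terms $0$, and let $\e\to0^+$. This gives $k_i\le k_j$. If
$k_i$ is also odd, then by symmetry $k_i=k_j$ and $p_i=p_j$.

So the only possibility left is that $r\ge3$ and two colours $i,j$ have the same odd length $l$ and
the same probability $p$. Fix a small $\eta>0$ and a third colour $h$. Take $\e_i=\eta-\e$,
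$\e_j=-\eta-\e$ and $\e_h=2\e$. The sum in~\eqref{eq:local} is then
$-2\e(\eta/p)^{l-1}+O(\e^3)$. This is negative for small $\e>0$, a contradiction.
\end{proof}

\subsection{Case of a Short Odd Cycle}\label{short}

\begin{lemma}\label{lm:signed}
Let $l\ge3$ be odd and $k>l$. Every kernel $X$ with $|X|\le1$ satisfies
\[
 \frac{1-t_k(X)}k\le\frac{1-t_l(X)}l.
\]
\end{lemma}

\begin{proof}
\emph{Case $l\ge5$.} Let $h(x)=x^l/l-x^k/k$. We have to show that $\sum_ih(x_i)\le1/l-1/k$, where the
$x_i$ are the eigenvalues of $X$. Recall that $\sum_ix_i^2\le1$.

Put $f_j(x)=x^j(j+1-jx)$. For $0\le x\le1$ we have
$f_j(x)-f_{j+1}(x)=(j+1)x^j(1-x)^2\ge0$, and also $3x^4-2x^6-f_5(x)=3x^4(1-x)^2\ge0$. Hence
\[
 h(x)=\sum_{j=l}^{k-1}\frac{f_j(x)}{j(j+1)}\le\Big(\frac1l-\frac1k\Big)(3x^4-2x^6).
\]
The resulting bound on $h(x)$ also holds for $-1\le x<0$, where $h(x)\le0$ because $l$ is odd.

Now consider an experiment in which outcome $i$ has probability $x_i^2$ (with one more outcome for
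the remaining probability). Then $3x_i^4-2x_i^6$ is the probability that outcome $i$ occurs at least
twice in three independent trials. These events are disjoint for different $i$. Thus
$\sum_i(3x_i^4-2x_i^6)\le1$, as required.

\smallskip
\emph{Case $l=3$.} By the previous case, applied with $l=5$, it is enough to consider $k=4$ and $k=5$.
Choose independent uniform points $y_1,\dots,y_k\in[0,1]$. Then give each edge $ij$ of $K_k$,
independently, a sign $\pm1$ with mean $X(y_i,y_j)$. Call a cycle \emph{negative} if the product of its
signs is $-1$. A fixed $j$-cycle is negative with probability $(1-t_j(X))/2$.

Given any signing of $K_k$, let $\tau$ be the number of negative triangles and let $\nu$ be the
proportion of $k$-cycles that are negative. By taking expectations, it suffices to prove that
\[
 \nu\le\tau/3\quad\text{for }k=4,\qquad\qquad \nu\le\tau/6\quad\text{for }k=5.
\]
The signs of the triangles determine the signs of all cycles, so we may assume that $\tau>0$. Note that
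every four vertices span an even number of negative triangles.

If $k=4$, then $\tau\ge2$. The three 4-cycles cover each edge twice, so they are not all negative.
Thus $\nu\le2/3$.

Let $k=5$. We may assume that $\tau\le5$. Form a graph $\Gamma$ by joining two vertices if the other three
span a negative triangle. It has $\tau$ edges and all its degrees are even, so $\tau\ge3$. The product of
all ten edge signs equals the product of the signs of all triangles, which is $(-1)^\tau$. If $\tau$ is odd, then
exactly one cycle in each complementary pair of 5-cycles is negative, and $\nu=1/2\le\tau/6$. If $\tau=4$,
then $\Gamma$ is a 4-cycle. So, up to isomorphism, the cycles have the same signs as when the only
negative edges are $12$ and $13$. In that signing, a 5-cycle is negative if and only if exactly one of $2$ and
$3$ is a neighbour of $1$ on it. Thus $\nu=4/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asympt} for $k>l$]
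Let $W$ be a graphon, $X=2W-1$ and $d=d(X)$. Define
\[
 D(x)=(1-x)^l+x^l-1+lx.
\]
As $l$ is odd, $D$ is strictly convex on $\mathbb R$. Also, $D(0)=D'(0)=0$, so $D(x)>0$ for $x\ne0$. By~\eqref{eq:B1}
for $X$ and~\eqref{eq:B2} for $-X$,
\begin{align}
 2^k\,t_k(W)&\ge1+t_k(X)+kd,\nonumber\\
 2^l\,t_l(1-W)&\ge1-t_l(X)-ld+D(d).\label{eq:blue}
\end{align}
Divide these inequalities by $k$ and $l$ respectively and add them. By Lemma~\ref{lm:signed},
\begin{equation}\label{eq:main}
 \frac{2^k}k\,t_k(W)+\frac{2^l}l\,t_l(1-W)\ge\frac2k+\frac{D(d)}l.
\end{equation}
Thus $t_k(W)+w\,t_l(1-W)\ge2^{1-k}$ for $w=w^*$, and so for all larger $w$.

Finally, let $w<w^*$ and take $W=(1-\e)T$. By~\eqref{eq:twoblock},
\[
 t_k(W)+w\,t_l(1-W)=2^{1-k}-\e\,l\,2^{1-l}(w^*-w)+O(\e^2).
\]
This is less than $2^{1-k}$ for small $\e>0$.
\end{proof}

\section{Proof of the Stability Property}

In this section we prove Theorem~\ref{th:stab}. Consider any sequence of graphs $G$, of order
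$n\to\infty$, with $\Phi_w(G)\le2^{1-k}+o(1)$. It is enough to show that $G$ differs from a copy of $H_n$
in $o(n^2)$ pairs.

Let $W$ be the $0/1$-valued step graphon of $G$, with value $1$ on the diagonal cells. Put $U=1-W$ and
$X=2W-1$. Then $t_k(W)$ and $t_l(U)$ differ from $\gamma_k(G)$ and $\gamma_l(\overline G)$ by $O(1/n)$. By
Theorem~\ref{th:asympt},
\[
 2^{1-k}+o(1)\ge t_k(W)+w\,t_l(U)\ge2^{1-k}+(w-w^*)\,t_l(U).
\]
Therefore
\begin{equation}\label{eq:near}
 t_l(U)=o(1),\qquad t_k(W)\le2^{1-k}+o(1).
\end{equation}

\begin{claim}\label{cl:eigen}
The largest eigenvalue $x_1$ of $X$ is $1-o(1)$, and $d(X)=o(1)$.
\end{claim}

\begin{proof}
First, let $k>l$. By~\eqref{eq:main} and~\eqref{eq:near}, we have $D(d(X))=o(1)$, so $d(X)=o(1)$.
Now~\eqref{eq:blue} gives $t_l(X)\ge1-o(1)$. In particular $x_1>0$, and
$t_l(X)\le x_1^{l-2}\tr X^2=x_1^{l-2}$. The claim follows.

Next, let $k<l$. Let $\lambda=\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $U$. Put
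$\mu=(\sum_{j\ge2}\lambda_j^k)^{1/k}$ and $\nu=\max\{0,-\lambda_n\}$, so that $\nu\le\mu$. By~\eqref{eq:key} with $r=2$,
\begin{equation}\label{eq:stab1}
 (1-\lambda)^k+\mu^k\le t_k(W)\le2^{1-k}+o(1).
\end{equation}
On the other hand, \eqref{eq:near} gives
\begin{equation}\label{eq:stab2}
 \lambda^l-o(1)=-\sum_{j\ge2}\lambda_j^l\le\nu^{l-k}\mu^k\le\mu^l.
\end{equation}
Thus $\mu\ge\lambda-o(1)$. By~\eqref{eq:stab1} and strict convexity, both $\lambda$ and $\mu$ are
$1/2+o(1)$. Then $\nu\ge1/2-o(1)$ by~\eqref{eq:stab2}. Since $X=J-2U$, we have $x_1\ge2\nu=1-o(1)$. As
$U$ is $0/1$-valued,
\[
 \lambda^2+\nu^2\le\tr U^2=d(U)\le\lambda.
\]
Hence $d(U)=1/2+o(1)$, that is, $d(X)=o(1)$.
\end{proof}

Let $v$ be a unit eigenvector of $X$ for $x_1$. Let $V_1=\{i:v_i\ge0\}$, and let $V_2$ consist of the other
vertices. Call a pair \emph{wrong} if it is a non-edge inside a part or an edge between the parts. The
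entries of the matrix $X$ are $\pm1/n$, and a wrong pair $ij$ satisfies $|X_{ij}-v_iv_j|\ge1/n$. Since
\[
 \sum_{i,j}(X_{ij}-v_iv_j)^2=2-2x_1=o(1),
\]
there are $o(n^2)$ wrong pairs. It follows that $d(X)=(|V_1|-|V_2|)^2/n^2+o(1)$. By
Claim~\ref{cl:eigen}, each part has $n/2+o(n)$ vertices. This proves Theorem~\ref{th:stab}.

\section{Exact Result}

We derive Theorem~\ref{th:exact} by the stability method of Simonovits~\cite{simonovits}. The main step is
to check that every atypical way of attaching one vertex to $H_n$ is strictly worse than the typical one.
Pikhurko and Vaughan~\cite{pikhurkovaughan} use a condition of this kind for counting cliques.

Let $G$ minimise $\Phi_w$ among graphs of order $n$, and let $n\to\infty$. All $o(1)$ terms below are
uniform over the vertices and pairs of $G$. Since $w^*\ge w(1/2)$, we have
\[
 \beta=\frac w{w(1/2)}=\frac{w\,l\,2^{-l}}{k\,2^{-k}}>1.
\]
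As $\Phi_w(G)\le\Phi_w(H_n)=2^{1-k}+o(1)$, Theorem~\ref{th:stab} gives a partition $V(G)=V_1\cup V_2$ with
$|V_i|=n/2+o(n)$ and with $o(n^2)$ wrong pairs.

\begin{claim}\label{cl:degree}
The partition can be chosen so that, in addition, every vertex is in $o(n)$ wrong pairs.
\end{claim}

\begin{proof}
Fix a vertex $v$, and let $a_i$ be the proportion of $V_i$ that is joined to $v$ in blue. We count
labelled cycles through $v$, that is, injective homomorphisms whose image contains $v$. Those in which two
vertices other than $v$ form a wrong pair are negligible. The number of red $k$-cycles is thus
\[
 kn^{k-1}\Big(2^{1-k}\big((1-a_1)^2+(1-a_2)^2\big)+o(1)\Big).
\]
A blue path on $l-1$ vertices without wrong pairs has its ends in different parts. So the number of blue
$l$-cycles is $ln^{l-1}(2^{1-l}\cdot2a_1a_2+o(1))$. Hence the cycles through $v$ contribute
$k2^{1-k}(\Psi+o(1))/n$ to $\Phi_w(G)$, where
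\[
 \Psi=(1-a_1)^2+(1-a_2)^2+2\beta a_1a_2=1+(1-a_1-a_2)^2+2(\beta-1)a_1a_2.
\]
Recolouring the pairs at $v$, so that it is red to $V_1$ and blue to $V_2$, would give $\Psi=1+o(1)$ and would
not affect the other cycles. By the minimality of $G$, we have $\Psi\le1+o(1)$. As $\beta>1$, the point
$(a_1,a_2)$ is within $o(1)$ of $(0,1)$ or of $(1,0)$.

Now move every vertex to the part to which it is almost completely red. Each vertex that changes its part
was in $(1-o(1))n$ wrong pairs, so only $o(n)$ vertices move. The new partition is as required.
\end{proof}

Let $H$ be the union of the cliques on $V_1$ and $V_2$.

\begin{claim}\label{cl:contain}
$H\subseteq G$.
\end{claim}

\begin{proof}
Suppose that $b>0$ pairs inside the parts are blue. Each of them lies in $(2k+o(1))(n/2)^{k-2}$ labelled
$k$-cycles of $H$. Hence
\[
 \gamma_k(G)\ge\gamma_k(H)-b\,\big(2k\,2^{2-k}+o(1)\big)/n^2.
\]
By Claim~\ref{cl:degree}, each of these pairs also lies in $(2l+o(1))(n/2)^{l-2}$ labelled blue $l$-cycles
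whose other $l-1$ edges all go between the parts. Different pairs give different cycles, so
\[
 w\,\gamma_l(\overline G)\ge b\,\big(\beta\cdot2k\,2^{2-k}+o(1)\big)/n^2.
\]
Since $\beta>1$ and $\gamma_l(\overline H)=0$, we get $\Phi_w(G)>\Phi_w(H)$, a contradiction.
\end{proof}

By Claim~\ref{cl:contain}, the graph $\overline G$ is bipartite. Thus
\[
 \Phi_w(G)=\gamma_k(G)\ge\gamma_k(H)\ge\gamma_k(H_n)=\Phi_w(H_n),
\]
and both inequalities must be equalities. The function $m\mapsto\binom mk$ is strictly convex on the integers $m\ge k$, so
the second equality forces $H\cong H_n$. Since $k\ge4$, any two edges between $V_1$ and $V_2$, whether
disjoint or not, lie on a common $k$-cycle all of whose other edges are in $H$. So $G$ has at most one such
edge. Conversely, one edge added to $H_n$ is a bridge and does not change $\Phi_w$. This proves
Theorem~\ref{th:exact}.

\section{Concluding Remarks}

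For even $k$ and odd $l>k$, our argument also gives the exact lower boundary of the set of feasible pairs
of densities. Namely, for every $y\in[0,1]$,
\begin{equation}\label{eq:region}
 \min\{t_k(W):t_l(1-W)=y\}=\min_{y^{1/l}\le a\le1}\Big((1-a)^k+(a^l-y)^{k/l}\Big).
\end{equation}
The lower bound follows from~\eqref{eq:key} and~\eqref{eq:sub} with $r=2$, since the right-hand side is
continuous in $y$. For the upper bound, let $a$ attain the minimum and put $b=(a^l-y)^{1/l}\le a$. If $b>0$
and $a>1/2$, then the derivative of the expression in~\eqref{eq:region} is
$k(a^{l-1}b^{k-l}-(1-a)^{k-1})>0$, which is impossible. So $b\le\min\{a,1-a\}$, and the graphon
$W=1-a+b\sigma$ attains the bound.

The balanced constant of Moss and Noel~\cite{mossnoel} can be written as
\[
 c(C_k,C_l)=\sup_{w>0}\frac{2\,m_w(k,l)}{1+w}.
\]
Let $(k,l)$ be admissible. If $k<l$, then the root $p\in(0,1)$ of $p^k=(1-p)^l$ is less than $1/2$, and
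Theorem~\ref{th:asympt} gives $c(C_k,C_l)=2p^k$. If $k>l$, then taking $w=w^*$ gives
\begin{equation}\label{eq:balanced}
 c(C_k,C_l)\ge\frac{4l}{l\,2^k+k\,2^l}.
\end{equation}
For $(k,l)=(5,3)$ this is the lower bound in the equality $c(C_5,C_3)=3/34$, which was proved
in~\cite{mossnoel} by flag algebras.

We do not determine $m_w(k,l)$ when $k>l$ and $w<w^*$. In particular, the problem of finding $c(C_4,C_3)$
\cite[Problem~6.2]{mossnoel} remains open, although we can show that
\[
 0.15\le c(C_4,C_3)<0.151.
\]
The lower bound is~\eqref{eq:balanced}. For the upper bound, take the step graphons of the icosahedron and of
the line graph of $K_8$, with red diagonal cells. Their pairs $(t_4(W),t_3(1-W))$ are
$(\frac{17}{216},\frac5{72})$ and $(\frac{1177}{21952},\frac{45}{392})$. The average of these points with weights
$0.87$ and $0.13$ has both coordinates below $0.0755$, so $m_w(4,3)<0.0755(1+w)$ for every $w$. It would be
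interesting to know whether these two colourings determine $c(C_4,C_3)$.

\end{document}
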